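\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\begin{document}

\title{Two photons on an atomic beamsplitter with linear resonators:
nonlinear scattering without distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-level atom in a waveguide makes two indistinguishable photons interact, but it also distorts and entangles their wave packets. Here we show that static linear resonators suffice to remove the distortion. One atom coupled to $N$ resonators can imprint any prescribed phase on a photon pair, in a single scattering event, with an error of order $e^{-c\sqrt N}$. In a Hong-Ou-Mandel set-up, the device transmits every single photon while the coincidence probability tends to zero. The pulses that we use have a singular spectral edge. We prove that the exponent $\sqrt N$ is optimal for them, and that with Gaussian, square or exponential pulses the error of a one-atom device stays above a positive constant for all $N$. Finally, we construct a passive cascade of $O(\ln^{3/2}(1/\epsilon))$ atoms that reaches any error $\epsilon$ with Gaussian pulses.
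\end{abstract}

\maketitle

\section{Introduction}

A two-level atom in a one-dimensional waveguide acts as a beamsplitter (BS) that one photon can saturate. Roulet, Le and Scarani~\cite{Roulet} solved the Hong-Ou-Mandel (HOM) problem~\cite{HOM} for this atomic BS (see also Ref.~\cite{Nysteen15}). For resonant square pulses, they found that saturation lowers the coincidence probability to about $0.23$, whereas a linear BS with the same single-photon response gives $1/2$. They also found that the photons come out strongly distorted, and concluded that this obstructs the use of the atom as a source of interaction in a circuit. Related obstructions are known for Kerr media~\cite{Shapiro} and for localized scatterers in general~\cite{Xu}. A controlled-phase gate built from two bare atoms reaches a fidelity of about $84\%$ with Gaussian pulses~\cite{Nysteen17}.

Several remedies have been proposed. One can add active elements, such as frequency conversion and memories~\cite{Ralph}, switched cavities~\cite{Heuck} or phase modulators~\cite{Pettersson}. One can give the two photons different roles~\cite{Johne}. One can also use a passive array of many emitters~\cite{Brod,Konyk,Schrinski,Levy}, for which the reported errors fall as a power of the number of emitters. The proposal closest to ours is due to Tian and Chen~\cite{Tian}, who attach one atom to a chain of static cavities. By numerical optimization with four cavities, they obtain a two-photon overlap of modulus $0.991$ after aligning the wave packets in time. In contrast, a recent study of cascaded atom-cavity systems finds gate fidelities near $60\%$~\cite{Duda}. To our knowledge, it has remained open whether one atom and passive optics can approach a perfect gate for indistinguishable photons.

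We answer this question affirmatively with an explicit design, whose error decreases faster than any power of the number of resonators. We then determine what a single atom cannot do, however many resonators surround it. Lastly, we show that for Gaussian pulses a polylogarithmic number of atoms is enough, which improves exponentially on the scaling reported for passive arrays. All the results are analytical.

\section{Model}

We set $\hbar=1$ and measure frequencies from a fixed optical reference. As in Ref.~\cite{Roulet}, we neglect losses and make the rotating-wave and Weisskopf-Wigner approximations. From the forward and backward modes $\hat a_\omega,\hat b_\omega$ we form the even and odd modes $\hat c_\omega=(\hat a_\omega+\hat b_\omega)/\sqrt2$ and $\hat d_\omega=(\hat a_\omega-\hat b_\omega)/\sqrt2$.

A \emph{node} consists of one atom, with lowering operator $\hat m_0=|g\rangle\langle e|$, and $N$ linear resonators $\hat m_1,\dots,\hat m_N$. Apart from the free field, its Hamiltonian is
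\begin{equation}\label{eq:H}
\hat H=\sum_{j,k}J_{jk}\hat m_j^\dagger\hat m_k
+\sum_j v_j\!\int\!\frac{d\omega}{\sqrt{2\pi}}
\big(\hat m_j^\dagger\hat c_\omega+\mathrm{H.c.}\big),
\end{equation}
where $J$ is real symmetric, $v$ is real, and both are constant in time. We require that $K=J-ivv^T/2$ have no real eigenvalue, so that no photon stays trapped. The bare atom of Ref.~\cite{Roulet} is the case $N=0$, $v_0^2=2\gamma$. The chains of Ref.~\cite{Tian} are also nodes.

A photon in the even mode acquires a phase factor $s(\omega)$ and excites the atom with amplitude $h(\omega)$, where
\begin{equation}\label{eq:sh}
s=\frac{\bar q}{q},\qquad
h=\frac{[(\omega-K)^{-1}v]_0}{\sqrt{2\pi}}=\frac{P}{q}.
\end{equation}
Here the bar denotes complex conjugation, $q=\det(\omega-K)$, and $P$ is a real polynomial of degree at most $N$. Conversely, any monic $q$ of degree $N+1$ with zeros in the open lower half plane, together with any such $P\neq0$, is realized by a node up to the normalization of $P$ (Appendix~\ref{app:S}).

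We couple the odd mode to a \emph{linear twin} of the node, in which the atom is replaced by a resonator. Both modes then acquire the same factor $s$, so a single photon is transmitted with certainty.

Consider now two photons in the even mode, with normalized symmetric amplitude $\psi(\omega_1,\omega_2)$. They leave with amplitude $s(\omega_1)s(\omega_2)\,M\psi$. The unitary operator $M$ conserves $E=\omega_1+\omega_2$. On the function $\psi_E(x)=\psi(x,E-x)$ it acts as
\begin{equation}\label{eq:M}
M_E=1+\big(e^{i\theta(E)}-1\big)\Lambda_E,\qquad
e^{i\theta}=\bar\Pi/\Pi .
\end{equation}
Here $\Lambda_E$ is the orthogonal projector onto
\begin{equation}
B_E(x)=\bar h(x)\,\bar h(E-x),
\end{equation}
and the pair propagator is
\begin{equation}\label{eq:Pi}
\Pi(E)=\iint\frac{\rho(x)\rho(y)\,dx\,dy}{E-x-y+i0},\qquad \rho=|h|^2 .
\end{equation}
With the convolution $\rho_2=\rho*\rho$, we have $\|B_E\|^2=\rho_2(E)=-\operatorname{Im}\Pi/\pi>0$. This rank-one structure is known~\cite{Zheng,Shi,Chang}, and Appendix~\ref{app:S} derives it in the form that we need. Note that $M$ does not depend on the normalization of $h$.

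For two photons in the same pulse $f$, let $F=f\otimes f$. The error in applying a nonlinear phase $\varphi$ is
\begin{equation}\label{eq:eps}
\epsilon_\varphi=\|MF-e^{i\varphi}F\|^2 .
\end{equation}
It is small only if each photon of the pair leaves in the mode $sf$ in which a lone photon would leave. In particular, no time shift between the one- and two-photon outputs is allowed.

The HOM input, with one photon on each side, equals $(|2_c\rangle-|2_d\rangle)/\sqrt2$. The amplitude for the photons to leave in opposite directions is therefore $(s\otimes s)(MF+F)/2$, and the coincidence probability is
\begin{equation}\label{eq:C}
\mathcal C=\epsilon_\pi/4 .
\end{equation}
A linear device with the same single-photon response gives $\mathcal C=1$.

\section{Scale-invariant limit}

Equation~\eqref{eq:M} shows two sources of distortion: $F_E$ may fail to be parallel to $B_E$, and $\theta$ may depend on $E$. For the bare atom, the rising exponential $f=\bar h$ removes the first. The second remains, because $e^{i\theta}=(E+2i\gamma)/(E-2i\gamma)$ varies on the scale of the pulse bandwidth.

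Both disappear if the response has no frequency scale. Fix $0<\nu<1/2$, put $\kappa=(1-\nu)/2$, and replace $h$ by
\begin{equation}\label{eq:H0}
H_0(\omega)=\begin{cases}\omega^{-\kappa},&\omega>0,\\0,&\omega<0.\end{cases}
\end{equation}
For $E>0$ we have $\rho_2=\mathrm B(\nu,\nu)E^{2\nu-1}$, with $\mathrm B$ the Euler beta function, and Eq.~\eqref{eq:Pi} gives
\begin{equation}\label{eq:Pi0}
\Pi^0(E)=\frac{\pi\,\mathrm B(\nu,\nu)}{\sin2\pi\nu}\,e^{-2\pi i\nu}E^{2\nu-1}.
\end{equation}
Hence $\theta=4\pi\nu$ at every energy. That a power-law density of states fixes a universal scattering phase was shown by Wang \emph{et al.}~\cite{Wang22,Wang25}.

What makes a gate possible is that this response also has \emph{product} eigenstates of finite bandwidth. Take $f=\sqrt{p_\nu}$, with the power spectrum
\begin{equation}\label{eq:p}
p_\nu(\omega)=\frac{\omega^{\nu-1}e^{-\omega/\Omega}}{\Gamma(\nu)\,\Omega^\nu}\quad(\omega>0)
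\end{equation}
and $p_\nu=0$ for $\omega<0$. The two exponentials in $F$ combine into a function of $E$ alone, so $F_E$ is parallel to $B_E$. Therefore
\begin{equation}\label{eq:exact}
MF=e^{4\pi i\nu}F
\end{equation}
for every $\Omega$: \emph{the pair acquires a phase and nothing else}. The sign flip corresponds to $\nu=1/4$.

Since $H_0$ is not square integrable, it does not describe a node. We now turn to finite devices.

\section{Finite devices: achievable error and its limits}

\subsection{A gate with one atom}

Choose a geometric ladder of linewidths $t_k=\Omega e^{k\eta}$, with $-k_-\le k\le k_+$, and define
\begin{align}
H(\omega)&=\frac{\eta}{\pi}\sum_k t_k^{1-\kappa}\,
\frac{t_k\sin\frac{\pi\kappa}{2}+\omega\cos\frac{\pi\kappa}{2}}{t_k^2+\omega^2},\label{eq:Hsum}\\
u(\omega)&=\prod_k\frac{\omega-it_k}{\omega+it_k}.
\end{align}
The product $Hu$ has the form $P/q$, with $P$ real and $q=\prod_k(\omega+it_k)^2$. It thus defines a node with $2(k_-+k_+)+1$ resonators and $s=u^2$. We send in the pulse $f=\bar u\sqrt{p_\nu}$, which leaves as its time reverse $u\sqrt{p_\nu}$. Appendix~\ref{app:upper} specifies $\eta$ and $k_\pm$ and proves the following.

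\medskip\noindent\textbf{Result 1.}
\emph{Let $0<\varphi<2\pi$, $\nu=\varphi/4\pi$ and $0<c<\pi\sqrt{\nu(1-2\nu)/(1-\nu)}$. For every $N$ there are a node with one atom and at most $N$ resonators, and a pulse with power spectrum $p_\nu$, such that}
\begin{equation}\label{eq:R1}
\epsilon_\varphi\le C e^{-c\sqrt N},
\end{equation}
\emph{where $C$ depends only on $\varphi$ and $c$. For $\varphi=\pi$ this gives $\mathcal C=O(e^{-1.28\sqrt N})$.}

\subsection{What one atom cannot do}

One may ask whether the singular spectrum~\eqref{eq:p} is needed, and whether a better design could converge much faster. Let $\mathcal C_N(p)$ be the infimum of $\mathcal C$ over all nodes with at most $N$ resonators and all pulses with $|f|^2=p$. The spectral phase of the pulse is left free. Appendix~\ref{app:lower} proves the following.

\medskip\noindent\textbf{Result 2.}
\emph{Let $p$ be positive almost everywhere on an open interval $I$ and zero outside it.}

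\emph{(i) If $I=\mathbb R$, or if $p$ is bounded, then $\inf_N\mathcal C_N(p)>0$.}

\emph{(ii) If $I$ has a finite end point near which $p$ is monotone, there is a constant $c_p>0$ such that, for all $N$,}
\begin{equation}\label{eq:R2}
\mathcal C_N(p)\ge c_p\,e^{-4\pi\sqrt N}.
\end{equation}

Part (i) covers the square, Gaussian and exponential pulses of Ref.~\cite{Roulet}. For each of these shapes, no one-atom node can approach a perfect sign flip. Part (ii) applies to $p_{1/4}$. Together with Result~1, it shows that $-\ln\mathcal C_N(p_{1/4})$ grows as $\sqrt N$, up to a constant factor.

\subsection{Gaussian pulses on a cascade}

The limitation (i) can be lifted with more atoms. Take the Gaussian $g(\omega)=(2\pi)^{-1/4}e^{-\omega^2/4}$, in units of its bandwidth. At fixed $E$, the product $g(x)g(E-x)$ changes only by a constant factor when $g$ is shifted in frequency. Nodes with Gaussian responses and different detunings therefore share the same projector $\Lambda_E$. If the light crosses them in sequence, for instance through circulators, their phases $\theta(E)$ add.

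We design a node whose phase is a weak Gaussian bump in $E$ and whose linear response is a pure delay, both up to exponentially small errors. A fine comb of detuned copies then gives a flat total phase. The accumulation of weak phases has been used before~\cite{Chudzicki,Pettersson}, with projections or modulators to maintain the pulse shape. Neither is needed here. Appendix~\ref{app:gauss} proves the following.

\medskip\noindent\textbf{Result 3.}
\emph{Let $\varphi$ be arbitrary, $0<\epsilon<1/2$ and $L=\ln(1/\epsilon)$. There are a cascade of $O(L^{3/2})$ nodes and a delay $T_{\rm tot}=O(L^2)$ such that}
\begin{equation}\label{eq:R3}
g\to e^{i\omega T_{\rm tot}}g,\qquad
g\otimes g\to e^{i\varphi}e^{iET_{\rm tot}}\,g\otimes g,
\end{equation}
\emph{each with squared error at most $\epsilon$. The nodes are identical up to a detuning. Each has one atom, $O(L)$ resonators, and rates $|J_{jk}|,v_j^2=O(L^{3/2})$.}

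\section{Can the device be used in a circuit...}

\subsection{... as a nonlinear BS?}

With $\varphi=\pi$, the device of Result~1 transmits a single photon with certainty. Two photons arriving together from opposite sides leave, up to a sign and the error~\eqref{eq:R1}, in the state $(|2_a,0_b\rangle+|0_a,2_b\rangle)/\sqrt2$, both in the mode $sf$. Their joint spectrum tends to the input one, $p_\nu(\omega_1)p_\nu(\omega_2)$. The saturation of one atom thus lowers the coincidence from $1$ to nearly $0$ with vanishing spectral correlations. This is to be compared with the drop from $1/2$ to $0.23$, with strong distortion, in Ref.~\cite{Roulet}.

\subsection{... as a two-qubit gate?}

In the circuit of Ref.~\cite{KLM}, replace each of the two nonlinear sign gates by a node, and put a linear twin in each idle rail. Only the logical state $|11\rangle$ suffers an error. Its overlap with the ideal output has real part $1-\epsilon_\pi/2$. The result is a deterministic controlled-phase gate, from the mode $f$ to the mode $sf$, whose fidelity is at least $1-\epsilon_\pi$ for every input state.

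The one-atom design has two costs. First, the chirp $\bar u$ must be prepared, and restored between successive gates. This is a linear operation, but it is not counted in $N$. Second, for $\varphi=\pi$ the linewidths $t_k$ range from roughly $\epsilon_\pi^4\Omega$ to $\epsilon_\pi^{-2}\Omega$, so intrinsic losses would have to be extremely small. Result~1 should therefore be read as a statement of principle. The cascade of Result~3 has neither cost: it returns the input pulse, and its size, delay and rates are all polylogarithmic in $1/\epsilon$.

Our bounds are asymptotic. We have not evaluated their prefactors, and we claim no advantage over numerically optimized devices with a few elements.

\section{Conclusion}

We have shown that the distortion caused by an atomic BS is not an unavoidable price of its nonlinearity. With static linear resonators, one atom applies any phase to two indistinguishable photons with an arbitrarily small error. For the sign flip and a fixed spectrum supported on an interval, a singular edge is necessary, and the error cannot fall faster than $e^{-4\pi\sqrt N}$ if that edge is monotone. For Gaussian photons, a polylogarithmic number of atoms suffices. It remains open whether the lower bound persists when the power spectrum may change with $N$, and how far the number of atoms in the cascade can be reduced.

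\appendix

\section{Derivation of the scattering amplitudes}\label{app:S}

\emph{One photon.} Eliminating the waveguide from Eq.~\eqref{eq:H} gives the node amplitudes $(\omega-K)^{-1}v/\sqrt{2\pi}$ and $s=1-iv^T(\omega-K)^{-1}v$. Since $K-J$ has rank one,
\begin{align}
q&=\det(\omega-J)\big[1+\tfrac i2v^T(\omega-J)^{-1}v\big],\label{eq:q}\\
(\omega-K)^{-1}v&=\det(\omega-J)\,(\omega-J)^{-1}v/q .\label{eq:amp}
\end{align}
This yields Eq.~\eqref{eq:sh}. Integrating the time derivative of $e^{-iKt}e^{iK^\dagger t}$ gives $\int_0^\infty e^{-iKt}vv^Te^{iK^\dagger t}dt=1$. By Parseval's identity, the $N+1$ node amplitudes are thus orthonormal functions of $\omega$.

\emph{Realization of a given $P/q$.} Write $q=q_R+iq_I$ with real polynomials $q_R,q_I$, which have no common zero. In the upper half plane $|s|<1$, so $iq_I/q_R=(1-s)/(1+s)$ has positive real part there. Hence
\begin{equation}
\frac{q_I}{q_R}=\frac12\sum_{j=0}^N\frac{v_j^2}{\omega-x_j},
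\end{equation}
with distinct real $x_j$ and real $v_j\ne0$. The choice $J=\operatorname{diag}(x_j)$ reproduces $q$ through Eq.~\eqref{eq:q}. The numerators in Eq.~\eqref{eq:amp} then form a basis of the real polynomials of degree at most $N$. So the normalized $P/q$ is a combination of the node amplitudes whose coefficients form a real unit vector. We rotate the basis to make this vector mode $0$, and place the atom there.

\emph{Two photons.} With two excitations, the Hamiltonian of the node is that of its twin, compressed to the orthogonal complement of the state $|2_0\rangle$ in which mode $0$ is doubly occupied. The Schr\"odinger equation is therefore that of the twin with an added source $\lambda(t)|2_0\rangle$, fixed by the condition $\langle2_0|\Psi\rangle=0$. The twin has no bound state, so we can expand $\Psi$ in its incoming scattering states. In the interaction picture,
\begin{equation}
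\Psi(t)=\psi-i\,\bar h(\omega_1)\bar h(\omega_2)\int_{-\infty}^t\lambda(t')e^{iEt'}dt' .
\end{equation}
The condition reads $\iint h(\omega_1)h(\omega_2)e^{-iEt}\Psi(t)=0$. Its Fourier transform in $t$ is
\begin{equation}
2\pi\langle B_E,\psi_E\rangle+\Pi(E)\int\lambda(t)e^{iEt}dt=0 .
\end{equation}
Letting $t\to\infty$, we obtain
\begin{equation}
M_E\psi_E=\psi_E+\frac{2\pi i}{\Pi(E)}\,B_E\langle B_E,\psi_E\rangle .
\end{equation}
This is Eq.~\eqref{eq:M}, because $\Pi+2\pi i\|B_E\|^2=\bar\Pi$. Passing to outgoing states supplies the factor $s\otimes s$.

As a check, the bare atom has $h=\sqrt{\gamma/\pi}/(\omega+i\gamma)$ and $\Pi=1/(E+2i\gamma)$. With $r_\omega=-i\gamma/(\omega+i\gamma)$, the nonlinear part of the coincidence amplitude becomes
\[
\frac{r_{\omega_1}+r_{\omega_2}}{\pi\gamma}\int f(x)f(E-x)\,r_xr_{E-x}\,dx,
\]
in agreement with Ref.~\cite{Roulet}.

\emph{Stability.} Let $M^0_E$ be given by Eq.~\eqref{eq:M} for another pair $(B^0_E,\Pi^0)$. The sine of the angle between two nonzero vectors $X,X^0$ is at most $\|X-X^0\|/\|X^0\|$. For $X=B_E$, this sine equals $\|\Lambda_E-\Lambda_E^0\|$. For $X=\Pi$, seen as a vector in the real plane, it equals $|e^{i\theta}-e^{i\theta^0}|/2$. Therefore
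\begin{equation}\label{eq:stab}
\|M_E-M_E^0\|\le2\frac{\|B_E-B^0_E\|}{\|B^0_E\|}+2\frac{|\Pi-\Pi^0|}{|\Pi^0|}.
\end{equation}

\section{Derivation of the upper bound}\label{app:upper}

Set $\Omega=1$. Both $F_E$ and $B_E$ contain the factor $\bar u(x)\bar u(E-x)$, which has unit modulus and drops out of Eq.~\eqref{eq:eps}. We may thus take $h=H$ and $f=\sqrt{p_\nu}$. Fix
\[
0<\alpha<\tfrac\nu2,\qquad0<\beta<\tfrac12-\nu,\qquad0<\delta<\tfrac\pi4,
\]
and let $b=\pi/2-2\delta$. Constants $C$ depend only on these numbers and on $\nu$. For $L\ge\pi^2$ choose
\begin{equation}\label{eq:param}
\eta=\frac{2\pi b}{L},\qquad
k_-=\Big\lceil\frac{L}{\alpha\eta}\Big\rceil,\qquad
k_+=\Big\lceil\frac{L}{\beta\eta}\Big\rceil .
\end{equation}

\emph{Approximation of $H_0$.} Define
\begin{equation}
W(\xi,x)=\frac{e^{(1-\kappa)\xi}}{\pi}\,
\frac{e^\xi\sin\frac{\pi\kappa}2+x\cos\frac{\pi\kappa}2}{e^{2\xi}+x^2}.
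\end{equation}
For real $x\neq0$ and $0<z<2$ one has
\[
\int_0^\infty\frac{t^{z-1}dt}{t^2+x^2}=\frac{\pi|x|^{z-2}}{2\sin(\pi z/2)} .
\]
Using $z=2-\kappa$ and $z=1-\kappa$ gives $\int W(\xi,x)\,d\xi=H_0(x)$. This identity continues analytically to $\operatorname{Re}x>0$. Equation~\eqref{eq:Hsum} is the truncated trapezoidal sum $\eta\sum_kW(k\eta,x)$.

Let $x\ne0$ lie on the real axis or on the ray $e^{-i\delta}\mathbb R_+$. For $|\operatorname{Im}\xi|\le b$, the angle between $e^{2\xi}$ and $x^2$ is at most $\pi-2\delta$. Hence $W$ is analytic in this strip and, with $t=e^{\operatorname{Re}\xi}$,
\begin{equation}\label{eq:W}
|W|\le C|x|^{-\kappa}\min\big\{(t/|x|)^{1-\kappa},(|x|/t)^\kappa\big\}.
\end{equation}
We use the following theorem~\cite[Thm.~5.1]{TW}. If a function is analytic in such a strip, decays uniformly there, and has $L^1$ norm at most $V$ on each horizontal line, then its infinite trapezoidal sum differs from its integral by at most $2V/(e^{2\pi b/\eta}-1)$. Here this error is at most $Ce^{-L}|x|^{-\kappa}$.

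The minimum in Eq.~\eqref{eq:W} is bounded by both $(t/|x|)^\alpha$ and $(|x|/t)^\beta$. We sum the first bound over the omitted terms $k<-k_-$ and the second over $k>k_+$. This gives
\begin{equation}\label{eq:HH}
|H-H_0|\le Ce^{-L}|x|^{-\kappa}\chi(|x|),\quad\chi(r)=r^{-\alpha}+r^\beta .
\end{equation}
Summing Eq.~\eqref{eq:W} itself gives $|H|\le C|x|^{-\kappa}$.

\emph{The vector $B_E$.} Let $B_E^0$ and $\Pi^0$ correspond to $H_0$. For $E>0$,
\begin{align}
\|B_E-B_E^0\|^2&\le Ce^{-2L}\!\int\!|x|^{\nu-1}|E-x|^{\nu-1}\chi(|x|)^2dx\nonumber\\
&\le Ce^{-2L}E^{2\nu-1}\chi(E)^2 .
\end{align}
The second line follows by scaling. The integral converges because $2\alpha<\nu$ and $2\nu+2\beta<1$.

\emph{The propagator.} The function $\rho=H^2$ has poles only on the imaginary axis. In Eq.~\eqref{eq:Pi} we may therefore rotate the positive half axes of $x$ and $y$ to $e^{-i\delta}\mathbb R_+$, both for $H$ and for $H_0$. On the new contour, the arguments of $E$, $-x$ and $-y$ lie in $[0,\pi-\delta]$. Thus $|E-x-y|\ge\sin(\delta/2)(E+|x|+|y|)$, and Eq.~\eqref{eq:HH} gives
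\begin{align}
|\Pi-\Pi^0|&\le Ce^{-L}\int_0^\infty\!\!\!\int_0^\infty\frac{(rr')^{\nu-1}\chi(r)}{E+r+r'}\,dr\,dr'\nonumber\\
&\le Ce^{-L}E^{2\nu-1}\chi(E).
\end{align}

\emph{The error.} Both $\|B_E^0\|^2$ and $|\Pi^0|$ are proportional to $E^{2\nu-1}$. So Eq.~\eqref{eq:stab} gives $\|M_E-M_E^0\|\le Ce^{-L}\chi(E)$. Moreover, $\|F_E\|^2=E^{2\nu-1}e^{-E}/\Gamma(2\nu)$. By Eq.~\eqref{eq:exact},
\begin{equation}
\epsilon_\varphi\le Ce^{-2L}\int_0^\infty E^{2\nu-1}e^{-E}\chi(E)^2dE\le Ce^{-2L}.
\end{equation}
By Eq.~\eqref{eq:param}, the node has at most $(\alpha^{-1}+\beta^{-1})L^2/(\pi b)+5$ resonators. For large $N$, we choose $L$ so that this number equals $N$. Then
\[
2L=2\sqrt{\frac{\pi b\,(N-5)}{\alpha^{-1}+\beta^{-1}}}.
\]
As $\alpha\to\nu/2$, $\beta\to1/2-\nu$ and $b\to\pi/2$, the coefficient of $\sqrt{N-5}$ tends to $\pi\sqrt{\nu(1-2\nu)/(1-\nu)}$. The remaining values of $N$ are absorbed in $C$, since $\epsilon_\varphi\le4$. This proves Result~1.

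\section{Derivation of the lower bounds}\label{app:lower}

Let $p_2=p*p$, so that $p_2(E)=\|F_E\|^2$. This function is positive on $I_2=I+I$. Let $\zeta=\arg(i\Pi)\in(-\pi/2,\pi/2)$, so that $\pi\rho_2=|\Pi|\cos\zeta$. Equations~\eqref{eq:M} and \eqref{eq:C} give
\[
\mathcal C=\int\big[\|(1-\Lambda_E)F_E\|^2+\sin^2\!\zeta\,\|\Lambda_EF_E\|^2\big]dE .
\]
Two consequences are
\begin{gather}
\int p_2\sin^2\!\zeta\,dE\le\mathcal C,\label{eq:A}\\
\iint\Big[\sqrt{p(x)p(y)}-\sqrt{\rho(x)\rho(y)\tfrac{p_2(x+y)}{\rho_2(x+y)}}\Big]^2\le2\mathcal C.\label{eq:B}
\end{gather}
For the second, we used that unit vectors $X,Y$ in $L^2$ satisfy $\||X|-|Y|\|^2\le2(1-|\langle X,Y\rangle|^2)$. Since $\operatorname{Re}\Pi$ is a nonzero rational function, Eq.~\eqref{eq:A} shows that $\mathcal C>0$ for every node.

\emph{Part (i).} Suppose that $\mathcal C\to0$ along a sequence of nodes and pulses, labeled by $n$. We pass to subsequences freely. The function $\ln(i\Pi_n)$ is analytic in the upper half plane and has bounded imaginary part. Its Herglotz representation~\cite{Garnett} gives
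\begin{equation}\label{eq:herg}
\ln\frac{|\Pi_n(E)|}{|\Pi_n(i)|}
=\mathrm{PV}\!\int\frac{dt}{\pi}\,\zeta_n(t)\Big[\frac1{t-E}-\frac t{1+t^2}\Big].
\end{equation}
By Eq.~\eqref{eq:A}, $\zeta_n\to0$ in measure, and hence in $L^2$, on compact subsets of $I_2$. We may also assume that $\zeta_n$ converges weak-$*$ in $L^\infty(\mathbb R)$ to some $\zeta_\infty$. Then $|\zeta_\infty|\le\pi/2$, and $\zeta_\infty=0$ on $I_2$.

For $E$ in a compact subinterval of $I_2$, split the integral in Eq.~\eqref{eq:herg} at the ends of a slightly larger compact subinterval. The inner part tends to zero in $L^2$, because the Hilbert transform is bounded. The outer part converges pointwise, because its kernel is integrable. Thus, almost everywhere on $I_2$,
\begin{equation}
\pi\rho_{2,n}(E)/|\Pi_n(i)|\to A(E),
\end{equation}
where $\ln A$ is the right-hand side of Eq.~\eqref{eq:herg} with $\zeta_\infty$ in place of $\zeta_n$. In particular, $A$ is smooth and positive on $I_2$, and
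\begin{equation}\label{eq:dA}
|(\ln A)'(E)|\le\frac12\int_{\mathbb R\setminus I_2}\frac{dt}{(t-E)^2}.
\end{equation}

Equation~\eqref{eq:B} now implies that, almost everywhere on $I\times I$,
\[
\frac{\pi\rho_n(x)\rho_n(y)}{|\Pi_n(i)|}\to p(x)p(y)\frac{A(x+y)}{p_2(x+y)} .
\]
A finite positive limit of product functions is a product function. Hence $(p_2/A)(x+y)=g_1(x)g_2(y)$, with $g_1,g_2$ positive. They are locally integrable because $p_2/A$ is. Applying $\partial_x-\partial_y$ gives $g_1'\otimes g_2=g_1\otimes g_2'$ in the sense of distributions. So $g_1$ and $g_2$ are exponentials with a common rate $\sigma$, and
\begin{equation}
p_2(E)=\text{const}\times e^{\sigma E}A(E)\quad\text{on }I_2 .
\end{equation}

If $I=\mathbb R$, then $A$ is constant and $p_2$ is not integrable, which is absurd. Otherwise $I$ has a finite end point. We take it to be a left end point at $0$, the other case being symmetric. Equation~\eqref{eq:dA} gives $|(\ln A)'|\le1/(2E)+O(1)$, so $p_2(E)\ge c\sqrt E$ near $0$. For small $x$, therefore,
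\begin{equation}\label{eq:edge}
\int_0^xp\ \ge\Big(\int_0^xp_2\Big)^{1/2}\ge c'x^{3/4},
\end{equation}
with $c,c'>0$. Hence $p$ is unbounded near the end point. This proves (i).

\emph{Part (ii).} We adapt Newman's argument for the rational approximation of $|x|$~\cite{Newman}. If $\inf_N\mathcal C_N(p)>0$, there is nothing to prove. Otherwise Eq.~\eqref{eq:edge} holds, and monotonicity makes $p$ bounded below near the end point $0$. Choose the unit of frequency so that $p\ge c_0>0$ on $(0,3)$.

Consider any node with at most $N$ resonators, and set $\delta=\sqrt{2\mathcal C}/c_0$ and $L=\ln(1/\delta)$. We may assume $L\ge4$. By Eq.~\eqref{eq:B}, there is an $E\in(2,3)$ with
\[
\int\Big[\sqrt{p(x)p(E-x)}/c_0-\sqrt{R(x)}\Big]^2dx\le\delta^2 ,
\]
where $R(x)$ is a positive multiple of $\rho(x)\rho(E-x)$. The first term in the bracket vanishes for $x<0$ and is at least $1$ on $(0,1)$. So $\int_{-1}^0R\le\delta^2$, and $R\ge1/4$ on $(0,1)$ outside a set of measure at most $4\delta^2$.

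Put $Q=R+\delta$. Using $Q\ge\delta$ on the exceptional set, and Jensen's inequality on the negative axis, we find
\begin{align*}
\int_\delta^1\ln Q(x)\,\frac{dx}x&\ge-L\ln4-4\delta L,\\
\int_\delta^1\ln Q(-x)\,\frac{dx}x&\le L\ln\Big(\delta+\frac\delta L\Big)\le-L(L-\ln2).
\end{align*}
The difference of the two integrals is thus at least $L(L-3)$.

On the other hand, $Q$ is rational, with at most $8(N+1)$ zeros and poles in total. A zero or pole at $z$ contributes to this difference at most
\[
\int_0^\infty\bigg|\ln\Big|\frac{x-z}{x+z}\Big|\bigg|\frac{dx}x
\le\int_0^\infty\ln\Big|\frac{x+1}{x-1}\Big|\frac{dx}x=\frac{\pi^2}2,
\]
since at fixed $|z|$ the integrand is largest for real $z$. Hence $L(L-3)\le4\pi^2(N+1)$, and so $L\le2\pi\sqrt{N+1}+3$. As $\mathcal C=c_0^2e^{-2L}/2$, this proves (ii).

\section{Derivation for the Gaussian cascade}\label{app:gauss}

Let $D$ be large. In this appendix $c>0$ and the constants implied by $O(\cdot)$ are absolute, and $c$ may change from line to line. Put $\Delta=D^{-2}$ and $w^2=\tau\Delta/D$, with $\tau\in[1,2]$ to be chosen. The target response is now
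\begin{equation}
H_0(\omega)=\sqrt w\,g(\omega)+g(\omega-D).
\end{equation}
The second, far-detuned line carries most of the atomic weight, which makes the nonlinearity weak. Define
\[
G(E)=\frac{e^{-E^2/4}}{\sqrt{4\pi}},\qquad
Y(E)=\int_0^\infty e^{-t^2}\sin(Et)\,dt .
\]
Then $G=g^2*g^2$, and Eq.~\eqref{eq:Pi} with $\rho=g^2$ gives $Y-i\pi G$. We will compare the node with the pair
\begin{align}
B_E^0(x)&=w\,g(x)g(E-x),\qquad\Pi^0=X-i\pi w^2G,\nonumber\\
X(E)&=w^2Y(E)+2wY(E-D)+Y(E-2D),
\end{align}
whose phase is $\theta^0=2\arctan(\pi w^2G/X)$.

\emph{The comb.} For $|\operatorname{Im}E|\le1$, the entire function $Y$ is bounded, and integration by parts gives $Y=1/E+O(|E|^{-2})$. In the rectangle $|\operatorname{Re}E|\le D/4$, $|\operatorname{Im}E|\le1$ we thus have $X=1/(E-2D)+O(D^{-2})$. So $\theta^0$ is analytic there, and $\theta^0=O(\Delta e^{-(\operatorname{Re}E)^2/4})$. Moreover,
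\begin{equation}
\Theta\equiv\frac1\Delta\int_{-D/4}^{D/4}\theta^0\,dE=-4\pi\tau+O(1/D).
\end{equation}
By continuity, we can choose $\tau$ so that $e^{i\Theta}=e^{i\varphi}$.

For real $|E|\le D/16$ we claim that
\begin{equation}\label{eq:comb}
\sum_{|k|\Delta\le D/8}\theta^0(E-k\Delta)=\Theta+O(e^{-cD^2}).
\end{equation}
By the residue theorem, the sum equals
\[
\frac1{2i\Delta}\oint\theta^0(z)\cot\frac{\pi(z-E)}\Delta\,dz .
\]
The contour is a rectangle with horizontal sides $\operatorname{Im}z=\pm1$ and vertical sides half a step beyond the outermost points $E-k\Delta$. Replace the cotangent by $-i$ on the upper half and by $+i$ on the lower half. By Cauchy's theorem, this yields $\Delta^{-1}\int\theta^0$ between the vertical sides, which is $\Theta+O(e^{-cD^2})$. On the horizontal sides the replacement costs $O(e^{-2\pi/\Delta})$. On the vertical sides $|\cot|\le1$ and $|\operatorname{Re}z|\ge D/16-\Delta$, so it costs $O(e^{-cD^2})$. This proves Eq.~\eqref{eq:comb}.

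\emph{The node.} Let $T=D$ and $n=N+1=2\lceil10D^2\rceil$, and take
\begin{equation}\label{eq:bessel}
q(\omega)=\sum_{j=0}^n\frac{(n+j)!}{(n-j)!\,j!}\Big(\frac iT\Big)^j\omega^{n-j}.
\end{equation}
This is the Bessel polynomial of Thomson's delay network, and $s=\bar q/q$ is the diagonal Pad\'e approximant of $e^{i\omega T}$~\cite{Thomson,Grosswald}. We use its classical properties: the zeros of $q$ lie in the open lower half plane, and $|q(\omega)|\ge|q(0)|$ for real $\omega$. The Pad\'e remainder formula,
\[
\frac{|qe^{i\omega T}-\bar q|}{|q(0)|}
=\frac{|\omega T|^{2n+1}}{(2n)!}\bigg|\int_0^1t^n(1-t)^ne^{i\omega Tt}dt\bigg|,
\]
then gives
\begin{equation}\label{eq:pade}
|s-e^{i\omega T}|\le\frac{|\omega T|^{2n+1}}{(2n+1)!}\le e^{-D^2}\quad(|\omega|\le3D).
\end{equation}

Let $\mathcal H_\pm$ be the Hardy spaces, consisting of the Fourier transforms of functions supported on positive and negative times. Then $L^2=\mathcal H_-\oplus\mathcal K\oplus s\mathcal H_+$, where $\mathcal K$ is the set of $P/q$ with complex $P$ of degree less than $n$~\cite{Garnett}. The time profile of $H_0$ is $O(e^{-t^2})$. Hence the component of $e^{i\omega T/2}H_0$ in $\mathcal H_-$ has norm $O(e^{-D^2/4})$. By Eq.~\eqref{eq:pade}, $\bar se^{i\omega T/2}H_0$ differs from $e^{-i\omega T/2}H_0$ by $O(e^{-D^2})$ in norm, so the component in $s\mathcal H_+$ obeys the same bound. Some $h=P/q$ therefore satisfies
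\begin{equation}\label{eq:happrox}
\|h-e^{i\omega T/2}H_0\|=O(e^{-D^2/4}).
\end{equation}
So does $\bar P/q=s\bar h$, and by averaging we can take $P$ real. Appendix~\ref{app:S} then provides a node. Comparing the leading coefficients in Eqs.~\eqref{eq:q} and \eqref{eq:bessel} gives $\sum_jv_j^2=2n(n+1)/T$ and $\operatorname{tr}J^2=O(n^4/T^2)$. All its rates are thus $O(D^3)$.

\emph{Error of one node.} The factor $e^{i\omega T/2}$ in Eq.~\eqref{eq:happrox} changes $B_E$ only by a phase, and we drop it. Let $|E|\le D/4$. By Chebyshev's inequality, $B_E$ is within $e^{-D^2/16}$ of $H_0(x)H_0(E-x)$, outside a set of $E$ of measure $O(e^{-cD^2})$. The latter function differs from $B_E^0$ in norm by $O(\sqrt{G(E-D)})=O(e^{-D^2/16})$. These errors are to be compared with
\[
\|B_E^0\|=w\sqrt{G(E)}\ge cD^{-3/2}e^{-D^2/128}.
\]

Next, $\int g(\omega)g(\omega-D)\,d\omega=e^{-D^2/8}$. So $\rho_2$ differs from $w^2G(E)+2wG(E-D)+G(E-2D)$ by $O(e^{-D^2/8})$ in $L^1$. Kolmogorov's inequality~\cite{Garnett} states that the Hilbert transform of a function $\phi$ exceeds $\lambda$ in modulus only on a set of measure $O(\|\phi\|_1/\lambda)$. The same holds for $\phi$ itself. Hence $|\Pi-\Pi^0|=O(e^{-D^2/16})$ outside a set of measure $O(e^{-D^2/16})$, while $|\Pi^0|\ge c/D$. Equation~\eqref{eq:stab} now gives
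\begin{equation}\label{eq:one}
\|M_E-M^0_E\|=O(e^{-cD^2})
\end{equation}
for $|E|\le D/4$, outside a set of measure $O(e^{-cD^2})$.

\emph{The cascade.} For $|k|\Delta\le D/8$, let node $k$ be this node with all its frequencies shifted by $k\Delta/2$. Its vector $B_E^0$ is still parallel to $g(x)g(E-x)$, and its comparison phase is $\theta^0(E-k\Delta)$. We extend $\theta^0$ by zero for $|E|>D/4$.

Consider a state $e^{i\vartheta(E)}g\otimes g$ with any real function $\vartheta$. Its energy distribution $G$ is bounded and has weight $O(e^{-cD^2})$ outside $|E|\le D/16$. By Eqs.~\eqref{eq:pade} and \eqref{eq:one}, node $k$ multiplies this state by $e^{i\theta^0(E-k\Delta)}e^{i(E-k\Delta)T}$, up to $O(e^{-cD^2})$ in norm. To the same accuracy, it multiplies the single-photon pulse by $e^{i(\omega-k\Delta/2)T}$.

The scattering operators are unitary, so the errors of the $O(D^3)$ nodes at most add. The constant phases cancel between $k$ and $-k$. With Eq.~\eqref{eq:comb}, we obtain Eq.~\eqref{eq:R3} with error $O(D^3e^{-cD^2})$ and $T_{\rm tot}=O(D^4)$. Taking $D^2$ to be a sufficiently large multiple of $\ln(1/\epsilon)$ proves Result~3.

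\end{document}
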